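\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Sym}{\ensuremath{\mathrm{Sym}}}
\newcommand{\QSym}{\ensuremath{\mathrm{QSym}}}
\newcommand{\NSym}{\ensuremath{\mathrm{NSym}}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Quasisymmetric functions and towers of algebras]{Maximality and rigidity of quasisymmetric functions among towers of algebras}
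\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that if a tower of algebras categorifies a Hopf algebra by induction and restriction, and its first algebra has $r$ simple modules, then its $n$th algebra has at most $r(r+1)^{n-1}$ simple modules. Hence no tower categorifies the Malvenuto--Reutenauer, Loday--Ronco, Poirier--Reutenauer or Connes--Kreimer Hopf algebra. Additionally, we classify the Hopf algebras that attain the bound: equality in a single degree $n\ge4$ forces the simple modules to form the fundamental basis of the $r$-colored quasisymmetric functions. For $r=1$, the same conclusion holds as soon as the ring of projective modules is noncommutative in degree three.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{quasisymmetric functions} form a graded Hopf algebra $\QSym$ that contains the symmetric functions $\Sym$. Both have an origin in representation theory. The Grothendieck groups of the symmetric groups assemble into $\Sym$, with induction as product, restriction as coproduct, and Schur functions as irreducible characters. In the same way the $0$-Hecke algebras give $\QSym$, and their irreducible characters are the \emph{fundamental quasisymmetric functions} \cite{DKLT,KT}.

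Other bases of $\QSym$ have since been realized by $0$-Hecke modules. These include the dual immaculate functions \cite{BBSSZ}, the quasisymmetric Schur functions \cite{TvW}, the extended Schur functions \cite{Searles} and the Young row-strict quasisymmetric Schur functions \cite{BS}; see \cite{JKLO} for a uniform treatment. Such modules are rarely simple, and they are all defined over the same algebras. One may therefore ask whether different algebras could have a different basis of $\QSym$ as their irreducible characters. One may also ask whether the larger Hopf algebras of combinatorics, built on permutations, trees, tableaux or graphs, have algebras of their own.

Bergeron and Li \cite{BL} gave a framework for these questions by axiomatizing \emph{towers of algebras} $A=(A_n)_{n\ge0}$. A tower has a Grothendieck group $G(A)$ of modules and a Grothendieck group $K(A)$ of projective modules, and we call it a \emph{Hopf tower} if these are dual Hopf algebras. Thibon proposed to classify the Hopf algebras that arise in this way; see \cite[Section 1.5]{BLL}. The semisimple case follows from Zelevinsky's theory \cite{Zelevinsky}. In general, Bergeron, Lam and Li \cite{BLL} proved that $\dim A_n=(\dim A_1)^n\,n!$, and they conjectured a classification when $A_1=\C$. Their formula leaves room for factorially many simple modules, so it does not decide the questions above. For the Hopf algebra of planar binary trees, a tower was sought by Hivert, Novelli and Thibon \cite{HNT1}, and Virmaux \cite{Virmaux} realized the product and the coproduct separately.

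In this paper, we answer both questions, with no hypothesis on $A_1$. Let $r$ be the number of simple $A_1$-modules. We prove that $A_n$ has at most $r(r+1)^{n-1}$ simple modules (Theorem~\ref{thm:bound}). For $r=1$ this is the rank of $\QSym$ in degree $n$, so none of the larger Hopf algebras just mentioned comes from a tower, in any basis. We then prove that equality in one degree $n\ge4$ forces $G(A)$ to be the Hopf algebra of $r$-colored quasisymmetric functions, with its fundamental basis (Theorem~\ref{thm:main}). In fact a condition in degrees two and three suffices. For $r=1$ it gives a dichotomy: \emph{either $K(A)$ is commutative in degree three, or $G(A)$ is $\QSym$ and the simple modules are the fundamental quasisymmetric functions.}

This solves Thibon's problem for every Hopf algebra that reaches the bound in some degree $n\ge4$, and for every Hopf algebra with $r=1$ whose dual is noncommutative in degree three. We do not classify the remaining ones, and we do not settle the conjecture of \cite{BLL}. The bound comes from a short trace computation. The classification takes more work, since we have no generators or relations for the $A_n$ and must recover the projective modules from positivity alone.

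The paper is organized as follows. Section~\ref{sec:background} recalls colored quasisymmetric functions and towers of algebras. In Section~\ref{sec:bound} we prove the bound and study restrictions of simple modules. In Section~\ref{sec:classification} we prove the classification, by building one projective module for each colored composition and showing that these modules are indecomposable and distinct.

\section{Background}\label{sec:background}

All Hopf algebras are graded and connected, and are free of finite rank over $\Z$ in each degree. We write $\Delta_{a,b}$ for the component of the coproduct in bidegree $(a,b)$. When a basis has been fixed, $f\le g$ means that $g-f$ has nonnegative coefficients. If $x_1,\ldots,x_r$ is a basis in degree one, define operators $D_i$ by
\[\Delta_{n-1,1}f=\sum_{i=1}^r D_if\otimes x_i\]
for $f$ of degree $n$, and let $D=D_1+\cdots+D_r$. Each $D_i$ is a derivation, and $D_ix_j=\delta_{ij}$.

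\subsection{Quasisymmetric functions}

We encode a composition of $n$ as the binary word of length $n-1$ that has ones at its proper partial sums. Let $|y|$ be the number of ones in a binary word $y$. The \emph{fundamental quasisymmetric function} of $y=y_1\cdots y_{n-1}$ is
\[F_y=\sum \xi_{j_1}\cdots\xi_{j_n},\]
summed over $j_1\le\cdots\le j_n$ with $j_k<j_{k+1}$ whenever $y_k=1$ \cite{Gessel}. These form a basis of $\QSym$. The dual Hopf algebra is $\NSym$, the \emph{noncommutative symmetric functions}, and the dual basis consists of the \emph{ribbons} $R_y$. The empty binary word indexes the basis elements $F_\varnothing$ and $x=R_\varnothing$ of degree one.

We use the following standard facts; see \cite{KT,MR} and \cite[Section 5.3]{BLL}. The ring $\NSym$ is freely generated by the elements $h_n=R_{0^{n-1}}$. We have $\Delta_{a,b}h_{a+b}=h_a\otimes h_b$ and
\begin{equation}\label{eq:ribbon}
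R_yR_z=R_{y0z}+R_{y1z}.
\end{equation}
If $\sigma$ and $\sigma'$ are permutations of disjoint sets of integers, with descent words $y$ and $z$, then $F_yF_z$ is the sum of $F_w$ over the descent words $w$ of all shuffles of $\sigma$ and $\sigma'$. In particular,
\begin{equation}\label{eq:pieri}
F_\varnothing F_y=F_yF_\varnothing=\sum_w F_w,
\end{equation}
where $w$ runs over the distinct binary words obtained by inserting one letter in $y$.

\begin{lemma}\label{lem:ones}
Suppose $F_w\le F_yF_z$, or equivalently $R_y\otimes R_z\le\Delta R_w$. If $w$ has $k$ consecutive ones, then $|y|+|z|\ge k-1$.
\end{lemma}
\begin{proof}
Some shuffle of $\sigma$ and $\sigma'$ has $k+1$ consecutive decreasing entries. Those that come from $\sigma$ are consecutive and decreasing in $\sigma$, and likewise for $\sigma'$.
\end{proof}

Now fix $r$ \emph{colors} $1,\ldots,r$. Let $\NSym^{(r)}$ be the free product of $r$ copies of $\NSym$, one for each color. This is the Mantaci--Reutenauer Hopf algebra \cite{Mantaci}. Its dual $\QSym^{(r)}$ is Poirier's Hopf algebra of \emph{colored quasisymmetric functions} \cite{Poirier}.

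A \emph{word} $w$ of degree $n$ is a sequence $c(w)$ of $n$ colors, together with a \emph{mark} $0$ or $1$ between each pair of adjacent equal colors. There are $r(r+1)^{n-1}$ words of degree $n\ge1$. The \emph{content} of $w$ is its multiset of colors. We call $w$ \emph{monochromatic} if only one color appears, and \emph{mixed} otherwise. A \emph{run} is a maximal block of equal colors, and the marks in a run form a binary word. Let $R_w$ be the product, from left to right, of the ribbons of the runs of $w$, each taken in its own color. These \emph{ribbons} form a basis of $\NSym^{(r)}$, and the dual basis $\{F_w\}$ is the \emph{fundamental basis} of $\QSym^{(r)}$. When the color is understood, we identify a monochromatic word with its binary word.

A \emph{subword} of $w$ is obtained by choosing a run and \emph{shortening} it as follows. If the run has at least two entries, delete one entry and any one of its marks. If it has one entry, delete that entry, and if two equal colors become adjacent, put either mark between them. We write $u\lessdot w$ if $u$ is a subword of $w$, and call $w$ a \emph{superword} of $u$. Shortening different runs produces different color sequences. Since $D$ is a derivation, \eqref{eq:ribbon} and \eqref{eq:pieri} therefore give the multiplicity-free expansion
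\begin{equation}\label{eq:down}
DR_w=\sum_{u\lessdot w}R_u.
\end{equation}
Let $w^-$ be the subword obtained by deleting the last color of $w$, together with the mark just before it if there is one. Then $R_ux_i$ is the sum of the $R_w$ such that $w^-=u$ and $w$ ends with color $i$.

\begin{example}
Let $a\ne b$ be colors and let $w=a0aba$. The subwords of $w$ are $aba$, $a0a0a$, $a0a1a$ and $w^-=a0ab$.
\end{example}

\subsection{Towers of algebras}

Let $\Bbbk$ be an algebraically closed field. A \emph{tower of algebras} \cite{BL,BLL} is a sequence of finite-dimensional $\Bbbk$-algebras $A_0=\Bbbk,A_1,A_2,\ldots$ with injective unital homomorphisms $A_a\otimes A_b\to A_{a+b}$, such that
\begin{enumerate}
\item[(T1)] these maps make $\bigoplus_n A_n$ an associative graded algebra with unit $1\in A_0$, and
\item[(T2)] $A_{a+b}$ is projective as a left and as a right $A_a\otimes A_b$-module.
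\end{enumerate}
Write $\Res_{a,b}$ and $\Ind_{a,b}$ for restriction and induction along these maps.

Let $G(A)=\bigoplus_n G_n$ and $K(A)=\bigoplus_n K_n$ be the Grothendieck groups of finite-dimensional modules and of finite-dimensional projective modules. We do not distinguish between a module and its class. The simple modules $S$ form a basis of $G(A)$, and their projective covers $P_S$ form a basis of $K(A)$. These bases are dual under $\langle P,M\rangle=\dim\Hom(P,M)$. Throughout, $d_n$ is the number of simple $A_n$-modules and $r=d_1$. The simple $A_1$-modules are $L_1,\ldots,L_r$, and their projective covers are $x_1,\ldots,x_r$.

Induction and restriction give each of $G(A)$ and $K(A)$ a product and a coproduct. We say $A$ is a \emph{Hopf tower} if both are Hopf algebras and
\[\langle PQ,M\rangle=\langle P\otimes Q,\Delta M\rangle,\qquad \langle P,MN\rangle=\langle\Delta P,M\otimes N\rangle\]
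for all $P,Q\in K(A)$ and $M,N\in G(A)$. This is the hypothesis of \cite[Theorem 1.1]{BLL}, and it follows from the axioms of \cite{BL}.

\begin{example}\label{ex:towers}
The $0$-Hecke algebras form a Hopf tower with $G(A)=\QSym$ and $K(A)=\NSym$, in which the simple modules are the $F_y$ and the indecomposable projective modules are the $R_y$ \cite{KT}. More generally, for each $r$ the $0$-Ariki--Koike--Shoji algebras over $\C$ form a Hopf tower with $G(A)=\QSym^{(r)}$ and $K(A)=\NSym^{(r)}$ \cite{HNT2}.
\end{example}

\section{A bound on the number of simple modules}\label{sec:bound}

In this section we bound $d_n$ by computing the trace of restriction followed by induction. We then look more closely at the diagonal entries of this operator, which will be needed in Section~\ref{sec:classification}.

\subsection{The trace of restriction followed by induction}

The next lemma is a form of Stanley's computation for differential posets \cite{Stanley}, which Fomin extended to dual graded graphs \cite{Fomin}. The passage from Hopf algebras to dual graded graphs is due to Hivert and Nzeutchap and to Lam and Shimozono; see \cite[Section 3]{BLL}.

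\begin{lemma}\label{lem:trace}
Let $H$ be a Hopf algebra of rank $d_k$ in each degree $k$, and let $r=d_1$. For $n\ge1$, let $\Phi_n\colon H_n\to H_n$ be $\Delta_{n-1,1}$ followed by multiplication. Then
\[\tr\Phi_n=r(d_0+d_1+\cdots+d_{n-1}).\]
\end{lemma}
\begin{proof}
Let $U_i$ be right multiplication by $x_i$, so that $\Phi_n=\sum_iU_iD_i$. Since $D_i$ is a derivation, $D_iU_i=U_iD_i+1$. Hence
\[\tr(U_iD_i|_{H_n})=\tr(D_iU_i|_{H_{n-1}})=\tr(U_iD_i|_{H_{n-1}})+d_{n-1}.\]
As $D_i$ vanishes on $H_0$, this trace is $d_0+\cdots+d_{n-1}$. Now sum over $i$.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $A$ be a tower of algebras such that at least one of $G(A)$ and $K(A)$ is a Hopf algebra. Then for all $n\ge1$,
\[d_n\le r(d_0+\cdots+d_{n-1})\le r(r+1)^{n-1}.\]
\end{theorem}
\begin{proof}
Every $A_n$-module $M$ is a quotient of $\Ind_{n-1,1}\Res_{n-1,1}M$. If $M$ is simple, it is therefore a composition factor of this module. If $M$ is projective, it is a direct summand. Thus in both $G_n$ and $K_n$, every diagonal entry of $\Phi_n$ is at least $1$, and Lemma~\ref{lem:trace} gives the first inequality. It follows that $d_0+\cdots+d_n\le(r+1)(d_0+\cdots+d_{n-1})$, which gives the second inequality by induction.
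\end{proof}

By Example~\ref{ex:towers}, the bound is attained for all $r$ and $n$. It involves only the ranks, so it applies to every basis and every integral form of a Hopf algebra.

\begin{corollary}\label{cor:nogo}
Let $A$ be a tower of algebras. Neither $G(A)$ nor $K(A)$, with its product and coproduct, is a Hopf algebra whose ranks grow faster than exponentially. Neither is any of the following Hopf algebras, or the dual of one.
\begin{center}
\begin{tabular}{lll}
\emph{Hopf algebra} & \emph{basis} & $d_1,d_2,\ldots$\\ \hline
Malvenuto--Reutenauer \cite{MR} & permutations & $1,2,6$\\
Loday--Ronco \cite{LR} & planar binary trees & $1,2,5$\\
Poirier--Reutenauer \cite{PR} & standard tableaux & $1,2,4,10$\\
Connes--Kreimer \cite{CK} & rooted forests & $1,2,4,9$\\
Schmitt \cite{Schmitt} & simple graphs & $1,2,4,11$
\end{tabular}
\end{center}
\end{corollary}
\begin{proof}
The bound is exponential for each $r$, and for $r=1$ it begins $1,2,4,8$.
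\end{proof}

\begin{remark}
The proof for $G(A)$ uses only that induction and restriction are exact and adjoint, and that restriction sends no simple object to zero. So the bound holds for any categorification by abelian categories of finite length with these properties. The last property is where we use that the maps $A_a\otimes A_b\to A_{a+b}$ are unital.
\end{remark}

\subsection{Restrictions of simple modules}

From now on, $A$ is a Hopf tower. For a simple $A_n$-module $S$ and $a+b=n$, define
\[t_{a,b}(S)=\langle\Delta_{a,b}P_S,\Delta_{a,b}S\rangle,\qquad t(S)=t_{n-1,1}(S).\]
By duality, $t(S)$ is the diagonal entry of $\Phi_n$ at $P_S$.

\begin{example}
For the Specht module $S^\lambda$ of a symmetric group over $\C$, the number $t(S^\lambda)$ counts the removable cells of $\lambda$. For the $0$-Hecke algebras, $t(F_w)=1$ for all $w$, since $R_{w^-}$ occurs once in \eqref{eq:down}.
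\end{example}

\begin{lemma}\label{lem:headsocle}
Let $S$ be a simple $A_{a+b}$-module. If a simple module $N$ lies in the head or in the socle of $\Res_{a,b}S$, then $P_N\le\Delta_{a,b}P_S$. Consequently $t_{a,b}(S)\ge1$, and $t_{a,b}(S)\ge2$ if $\Res_{a,b}S$ is not simple.
\end{lemma}
\begin{proof}
If $N$ is in the head, then $N$ is a quotient of the projective module $\Res_{a,b}P_S$, which therefore has $P_N$ as a summand. If $N$ is in the socle, then $S$ is a quotient of $\Ind_{a,b}N$ by Frobenius reciprocity. Hence $\langle\Delta_{a,b}P_S,N\rangle=\langle P_S,\Ind_{a,b}N\rangle\ge1$.

Each such $N$ contributes at least its composition multiplicity in $\Res_{a,b}S$ to $t_{a,b}(S)$. So $t_{a,b}(S)\ge1$. If equality holds, then the head and the socle are the same simple module $N$, and $N$ has multiplicity one. The socle is then not contained in the radical. Thus the radical has zero socle, so it is zero, and $\Res_{a,b}S=N$.
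\end{proof}

The \emph{length} of a simple $A_n$-module will mean the length of its restriction to $A_1^{\otimes n}$. All restrictions of a simple module of length one are simple.

\begin{proposition}\label{prop:lengthone}
If $d_n=r(r+1)^{n-1}$ for some $n\ge1$, then for all $1\le k\le n$ we have $d_k=r(r+1)^{k-1}$, and every simple $A_k$-module has length one.
\end{proposition}
\begin{proof}
Equality in Theorem~\ref{thm:bound} in degree $n$ forces equality in all lower degrees. Hence $t(S)=1$ for each simple $A_k$-module $S$ with $k\le n$. By Lemma~\ref{lem:headsocle}, $\Res_{k-1,1}S$ is simple, and we conclude by induction on $k$.
\end{proof}

By Frobenius reciprocity, each simple $A_n$-module $S$ is a composition factor of some product $L_{c_1}\cdots L_{c_n}$. The $L_i$ are primitive, so the restriction of this product to $A_1^{\otimes n}$ involves only rearrangements of $L_{c_1}\otimes\cdots\otimes L_{c_n}$. Thus the multiset $\{c_1,\ldots,c_n\}$ depends only on $S$. We call it the \emph{content} of $S$ and of $P_S$. Products and coproducts in $G(A)$ respect the grading by content, and by duality so do those in $K(A)$. A module has \emph{color} $i$ if its content involves only $i$.

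\section{Classification of the maximal Hopf algebras}\label{sec:classification}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
For a Hopf tower $A$, the following are equivalent.
\begin{enumerate}
\item $d_n=r(r+1)^{n-1}$ for some $n\ge4$.
\item $d_n=r(r+1)^{n-1}$ for all $n\ge1$.
\item In $K(A)$ we have $x_ix_j\ne x_jx_i$ for all $i\ne j$, and each $x_i$ fails to commute with some indecomposable projective $A_2$-module of color $i$.
\item There are dual isomorphisms of graded Hopf algebras $G(A)\cong\QSym^{(r)}$ and $K(A)\cong\NSym^{(r)}$ that take the simple modules to the fundamental basis and the indecomposable projective modules to the ribbons.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:bound} and Example~\ref{ex:towers}, this has the following consequences.

\begin{corollary}
Let $H$ be a Hopf algebra of rank $r\ge1$ in degree one, and of rank at least $r(r+1)^{n-1}$ in some degree $n\ge4$. Then $H\cong G(A)$ for some Hopf tower $A$ if and only if $H\cong\QSym^{(r)}$.
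\end{corollary}

\begin{corollary}
Up to graded Hopf automorphisms, the fundamental basis is the only basis of $\QSym$ that is the basis of simple modules of a Hopf tower.
\end{corollary}

\begin{example}
Condition (3) also excludes Hopf algebras that lie below the bound. The Fa\`a di Bruno Hopf algebra has the same ranks as $\Sym$. Its dual over $\Q$ is the enveloping algebra of the vector fields $e_k=z^{k+1}\partial_z$ for $k\ge1$, in which $[e_1,e_2]\ne0$. So it is not $G(A)$ for any Hopf tower $A$.
\end{example}

The implications (4)$\Rightarrow$(2)$\Rightarrow$(1) are clear. We first prove (1)$\Rightarrow$(3), and then prove (3)$\Rightarrow$(4) one degree at a time.

\subsection{Modules of small degree}

\begin{lemma}\label{lem:onethree}
Condition (1) of Theorem~\ref{thm:main} implies condition (3).
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:lengthone}, the simple modules of degree at most $4$ have length one, and $d_2=r(r+1)$. Thus $x_ix_j$ is the sum of the $P_S$ with $\Res_{1,1}S=L_i\otimes L_j$. In particular $x_ix_j\ne x_jx_i$ for $i\ne j$. By Lemma~\ref{lem:headsocle}, each of these $P_S$ contributes to the coefficient of $x_i\otimes x_j$ in
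\[\Delta_{1,1}(x_ix_j)=x_i\otimes x_j+x_j\otimes x_i.\]
So there is at most one of them if $i\ne j$, and there are at most two if $i=j$. Since $d_2=r(r+1)$, each color $i$ has exactly two simple $A_2$-modules $T_0$ and $T_1$.

As $P_{T_0}P_{T_1}\ne0$, some simple $A_4$-module restricts to $T_0\otimes T_1$. Its restriction to $A_1\otimes A_2\otimes A_1$ is $L_i\otimes T_k\otimes L_i$ for some $k$. Restricting instead to $A_3\otimes A_1$ if $k=1$, or to $A_1\otimes A_3$ if $k=0$, we obtain a simple $A_3$-module $S$ with $\Res_{2,1}S=T_0\otimes L_i$ and $\Res_{1,2}S=L_i\otimes T_1$. Then $P_S$ occurs in $P_{T_0}x_i$ but not in $x_iP_{T_0}$.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose $x=x_i$ fails to commute with some indecomposable projective $A_2$-module of color $i$. Then the indecomposable projective modules of color $i$ in degrees two and three can be labeled $R_0,R_1,R_{00},R_{01},R_{10},R_{11}$ so that products and coproducts in degrees at most three are those of $\NSym$.
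\end{lemma}
\begin{proof}
All modules in this proof have color $i$. Every indecomposable projective $A_2$-module is a summand of $x^2$. There is more than one, since otherwise it would be a rational multiple of $x^2$ and would commute with $x$. As $\Delta_{1,1}x^2=2x\otimes x$, we get $x^2=R_0+R_1$ with $R_0\ne R_1$ indecomposable and $DR_0=DR_1=x$. The simple quotients of $R_0$ and $R_1$ have length one, and $R_0x\ne xR_0$.

Define a second derivation $D'$ by $\Delta_{1,n-1}f=x\otimes D'f$. For $k\in\{0,1\}$,
\begin{equation}\label{eq:three}
D(R_kx)=D(xR_k)=D'(R_kx)=D'(xR_k)=2R_k+R_{1-k}.
\end{equation}
For a simple $A_3$-module $S$, let $a_S(k)$ and $a'_S(k)$ be the coefficients of $P_S$ in $R_kx$ and $xR_k$. They are the composition multiplicities of $\Res_{2,1}S$ and $\Res_{1,2}S$. So $a_S(0)+a_S(1)$ and $a'_S(0)+a'_S(1)$ both equal the length of $S$.

We claim that $a_S=a'_S$ if $S$ has length at least two. Suppose $a_S(k)\ge2$ for some $k$. Then \eqref{eq:three} forces $a_S(k)=2$ and $DP_S=D'P_S=R_k$. Hence $a'_S(k)=t_{1,2}(S)$, which is at least $2$ by Lemma~\ref{lem:headsocle} and at most $2$ by \eqref{eq:three}. Thus $a_S=a'_S$. The case $a'_S(k)\ge2$ is symmetric, and otherwise all four numbers equal $1$.

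It follows that $R_0x-xR_0=X-Y$, where $X$ is the sum of the $P_S$ with $S$ of length one and $a_S(0)=a'_S(1)=1$, and $Y$ is the sum of those with $S$ of length one and $a_S(1)=a'_S(0)=1$. By \eqref{eq:three} we have $DX=DY$ and $D'X=D'Y$, so $X$ and $Y$ are both nonzero. By Lemma~\ref{lem:headsocle}, every indecomposable summand of $X$ contributes $R_0$ to $DX$, and every indecomposable summand of $Y$ contributes $R_1$ to $DY$. Since $X\le R_0x$ and $Y\le R_1x$, equation \eqref{eq:three} gives
\[DX=DY=R_0+R_1,\]
and $X$ and $Y$ are indecomposable. Likewise $D'X=D'Y=R_0+R_1$.

Set $R_{01}=X$, $R_{10}=Y$, $R_{00}=R_0x-X$ and $R_{11}=R_1x-Y$. Then $R_{kk}$ is projective with $DR_{kk}=D'R_{kk}=R_k$, so it is indecomposable. The four modules are distinct. Their sum is $x^3$, so there are no others. Finally $xR_0=R_0x-X+Y=R_{00}+R_{10}$, and hence $xR_1=R_{01}+R_{11}$.
\end{proof}

\subsection{Lifting the ribbon basis}

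Say that $A$ is \emph{standard below degree $n$} if the indecomposable projective modules of degree less than $n$ can be identified with the ribbons of $\NSym^{(r)}$, in a way that respects all products and coproducts in degrees less than $n$. By duality, the simple modules of these degrees are then identified with the $F_u$ in the same sense.

For the next three subsections, we assume that $A$ is standard below degree $n$, and we fix a content $\gamma$ of size $n$ such that
\begin{equation}\label{eq:cases}
\text{$\gamma$ is mixed, or $\gamma$ is monochromatic and $n\ge4$.}
\end{equation}
Words and simple modules of degree $n$ are understood to have content $\gamma$.

The ring $\NSym^{(r)}$ is free on the $h_k$ of all colors. So the identification extends to a multiplicative map $\phi$ from the part of $\NSym^{(r)}$ of content $\gamma$ to $K_n$. If $\gamma$ is mixed, then $\phi$ is unique. If $\gamma$ is monochromatic, we may choose $\phi(h_n)$ freely among the elements of content $\gamma$.

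\begin{lemma}\label{lem:positive}
The map $\phi$ can be chosen so that $\phi(R_w)\ge0$ for every word $w$ of degree $n$.
\end{lemma}
\begin{proof}
If $\gamma$ is mixed, then $\phi(R_w)$ is a product of projective modules, one for each run. So suppose $\gamma$ is monochromatic, and let $m=n-1\ge3$. Fix a simple $A_n$-module $S$, and consider the function $f(w)=\langle\phi(R_w),S\rangle$ on the cube $\{0,1\}^m$. By \eqref{eq:ribbon}, $R_w-(-1)^{|w|}h_n$ is a polynomial in $h_1,\ldots,h_{n-1}$. Thus by changing the coefficient of $P_S$ in $\phi(h_n)$ we may add any integer multiple of $(-1)^{|w|}$ to $f$, without affecting the other simple modules. We show that some choice gives $f\ge0$.

Choose $u\in\{0,1\}^{m-1}$ such that $F_\varnothing\otimes F_u$ lies in the socle of $\Res_{1,n-1}S$. Then $S\le F_\varnothing F_u$ in $G_n$. For each edge $\{y0z,y1z\}$ of the cube we have
\[f(y0z)+f(y1z)=\langle R_yR_z,S\rangle\le\langle R_y\otimes R_z,\Delta F_\varnothing\,\Delta F_u\rangle.\]
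The right side involves only degrees less than $n$, so it can be computed in $\QSym$. By \eqref{eq:pieri}, for every edge $\{w,w'\}$,
\begin{equation}\label{eq:edge}
0\le f(w)+f(w')\le\#\{v\in\{w,w'\}: u\lessdot v\}.
\end{equation}

Let $a$ be the first letter of $u$ and let $b=1-a$. The only superword of $u$ that begins with $b$ is $bu$. The other words that begin with $b$ form a cube of dimension $m-1\ge2$ with one vertex removed, which is connected. By \eqref{eq:edge}, $(-1)^{|w|}f(w)$ is constant on them. We may therefore arrange that $f(bv)=0$ for all $v\ne u$.

Applying \eqref{eq:edge} to an edge from $bu$ to one of these words gives $0\le f(bu)\le1$. For $v\ne u$, the edge $\{av,bv\}$ gives $f(av)\ge0$. Finally $f(au)+f(bu)$ is the multiplicity of $F_\varnothing\otimes F_u$ in $\Res_{1,n-1}S$, which is at least $1$. Hence $f(au)\ge0$.
\end{proof}

We fix such a choice of $\phi$.

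\begin{lemma}\label{lem:coproduct}
For every word $w$ of degree $n$, and all $a,b\ge1$ with $a+b=n$, we have $\Delta_{a,b}\phi(R_w)=\Delta_{a,b}R_w$.
\end{lemma}
\begin{proof}
The coproduct is multiplicative, so $\Delta_{a,b}\phi-\Delta_{a,b}$ vanishes on products of elements of positive degree. This settles the mixed case. In the monochromatic case it shows, by \eqref{eq:ribbon}, that there is an element $\kappa\in K_a\otimes K_b$ with
\[\Delta_{a,b}R_w+(-1)^{|w|}\kappa=\Delta_{a,b}\phi(R_w)\ge0\]
for all $w$. So a term with negative coefficient in $\kappa$ occurs in $\Delta_{a,b}R_w$ whenever $|w|$ is even, and a term with positive coefficient occurs whenever $|w|$ is odd.

Let $m=n-1\ge3$. The only term $R_y\otimes R_z$ of $\Delta_{a,b}R_{0^m}$ has $|y|+|z|=0$, whereas by Lemma~\ref{lem:ones} all terms of $\Delta_{a,b}R_{0^{m-2}11}$ have $|y|+|z|\ge1$. Hence $\kappa\ge0$. Since $R_{0^{m-1}1}\le h_{n-1}x$, all terms of $\Delta_{a,b}R_{0^{m-1}1}$ have $|y|+|z|\le1$, whereas all terms of $\Delta_{a,b}R_{0^{m-3}111}$ have $|y|+|z|\ge2$. Hence $\kappa\le0$.
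\end{proof}

\subsection{Common subwords and superwords}

We need two facts about words. For ordinary sequences they belong to Levenshtein's theory of sequence reconstruction \cite{Levenshtein}, and we include the short proofs.

\begin{lemma}\label{lem:sequences}
Let $c\ne c'$ be sequences of length $m$ over any alphabet.
\begin{enumerate}
\item At most two sequences of length $m+1$ contain both $c$ and $c'$ as subsequences.
\item If $m\ge3$, then $c$ and $c'$ do not have the same set of subsequences of length $m-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $c$ and $c'$ begin with different letters $a$ and $a'$, the only candidates are $a'c$ and $ac'$. If they begin with the same letter, then so does any common supersequence of length $m+1$. Delete this letter and use induction.

(2) Suppose the sets agree. Write $c=pe$ and $c'=pe'$, where $e$ and $e'$ begin with different letters $a$ and $a'$. Comparing the subsequences that begin with $p$, we see that deleting one letter from $e$ and from $e'$ also gives the same set.

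Suppose $e$ has length $k+1\ge2$. Deleting any letter of $e$ except the first leaves a sequence that begins with $a$, and this must be $e'$ with its first letter deleted. So the last $k$ letters of $e$ are equal, and the second letter of $e'$ is $a$. With the symmetric statement, this gives $e=a(a')^k$ and $e'=a'a^k$. Then $a(a')^{k-1}=a^k$, so $k=1$.

In all cases, therefore, $e$ has length at most two, and $c$ and $c'$ end in different letters. Reading from the right, we find in the same way that they begin with different letters. Thus $p$ is empty and $m\le2$.
\end{proof}

\begin{lemma}\label{lem:words}
\leavevmode
\begin{enumerate}
\item Two distinct words of degree $n-1$ have at most two common superwords of content $\gamma$.
\item If $n\ge3$, then a word of content $\gamma$ is determined by its set of subwords.
\end{enumerate}
\end{lemma}
\begin{proof}
If $u\lessdot w$, then $c(u)$ and $c(w)$ determine which run of $w$ was shortened, and $u$ determines the marks in all other runs of $w$.

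(1) Let $w$ be a common superword of $u\ne v$. Suppose $c(u)\ne c(v)$. By Lemma~\ref{lem:sequences}(1) there are at most two choices for $c(w)$. For each choice, $u$ and $v$ shorten different runs, so together they determine all marks of $w$.

Now suppose $c(u)=c(v)$. Then $u$ and $v$ shorten the same run of $w$, whose color $i$ is determined by $\gamma$. Fix a place where their marks differ, and let $j$ be the color on either side of it. If $j\ne i$, then $w$ must be obtained from $u$ by inserting $i$ at this place. If $j=i$, then this place lies in the shortened run, and $w$ is determined outside that run. The marks of the run in $w$ form a common supersequence of two distinct binary words, so there are at most two choices.

(2) In the monochromatic case, $n-1\ge3$ by \eqref{eq:cases}, and we apply Lemma~\ref{lem:sequences}(2) to the binary words. In the mixed case, Lemma~\ref{lem:sequences}(2) recovers $c(w)$. The marks in each run can then be read from a subword that shortens a different run.
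\end{proof}

\subsection{Proof of indecomposability of $\phi(R_w)$}

For a simple $A_n$-module $S$, define
\[I(S)=\{w:P_S\le\phi(R_w)\},\qquad U(S)=\{u:R_u\le DP_S\}.\]
The set $U(S)$ is nonempty. By Lemma~\ref{lem:coproduct} and \eqref{eq:down}, $D\phi(R_w)$ is multiplicity-free. Hence each $P_S$ occurs at most once in $\phi(R_w)$, each $DP_S$ that arises is multiplicity-free, and
\begin{equation}\label{eq:partition}
\text{the sets $U(S)$ with $w\in I(S)$ partition the set of subwords of $w$.}
\end{equation}
The multiplicity of $F_u\otimes L_i$ in $\Res_{n-1,1}S$ is $\langle R_ux_i,S\rangle$. Since $\phi$ is multiplicative, this counts the words $w\in I(S)$ that end in color $i$ and have $w^-=u$. Therefore $\Res_{n-1,1}S$ has exactly $\#I(S)$ composition factors, so $I(S)$ is nonempty, and
\begin{equation}\label{eq:t}
t(S)=\#\{w\in I(S):w^-\in U(S)\}.
\end{equation}

Call $S$ \emph{defective} if $w^-\notin U(S)$ for some $w\in I(S)$. By \eqref{eq:partition}, all but one of the indecomposable summands of $\phi(R_w)$ fail this test for $w$. So it suffices to show that there are no defective modules. If $u$ is a word and $k\in\{0,1\}$, write $uk$ for the word obtained by appending the mark $k$ and repeating the last color of $u$.

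\begin{lemma}\label{lem:defective}
Let $S$ be defective. Then $U(S)$ consists of a single word $u$, and $u0,u1\in I(S)$. Moreover, every subword $v$ of $u0$ or $u1$ satisfies $U(S')=\{v\}$ for some defective $S'$.
\end{lemma}
\begin{proof}
By \eqref{eq:t} and Lemma~\ref{lem:headsocle}, $\#I(S)>t(S)\ge1$. So $\Res_{n-1,1}S$ is not simple, and Lemma~\ref{lem:headsocle} now gives $t(S)\ge2$. Hence $\#I(S)\ge3$. Every word in $I(S)$ is a superword of every word in $U(S)$, so by Lemma~\ref{lem:words}(1) the set $U(S)$ has only one element $u$. By \eqref{eq:t}, two distinct words $w\in I(S)$ satisfy $w^-=u$. They have the same content, so they can differ only in a final mark. Thus they are $u0$ and $u1$.

Let $v\lessdot uk$. If $v=u$, take $S'=S$. Otherwise \eqref{eq:partition} provides $S'\ne S$ with $uk\in I(S')$, $v\in U(S')$ and $u\notin U(S')$. Then $S'$ is defective, so $U(S')=\{v\}$ by the first part.
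\end{proof}

\begin{proposition}\label{prop:nodefective}
No simple $A_n$-module of content $\gamma$ is defective.
\end{proposition}
\begin{proof}
Suppose $S$ is defective, with $U(S)=\{u\}$. Let $i$ be the last color of $u$.

First let $\gamma$ be mixed. Shortening a run of $u0$ of some color $j\ne i$ gives a subword $v$ that still ends in color $i$. By Lemma~\ref{lem:defective}, $U(S')=\{v\}$ for some defective $S'$, and then $v0\in I(S')$. But $v0$ has one fewer entry of color $j$ than $\gamma$ does, a contradiction.

Now let $\gamma$ be monochromatic. By Lemma~\ref{lem:defective}, we may append any letter to the binary word $u$ and delete its first letter, and the result again belongs to a defective module. Repeating this, we find that every binary word $v$ of length $n-2$ has $U(S_v)=\{v\}$ for some defective $S_v$. This module is unique by \eqref{eq:partition}, applied to $v0$.

It follows that every simple module $T$ of content $\gamma$ is defective. Indeed, if $w\in I(T)$ then also $w\in I(S_{w^-})$, so by \eqref{eq:partition} either $T=S_{w^-}$ or $w^-\notin U(T)$. Thus every simple module is some $S_v$, and \eqref{eq:partition} shows that $I(S_v)$ is the set of all superwords of $v$.

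Consider the module $M=F_{0^{n-3}}F_0\in G_n$. By Lemma~\ref{lem:coproduct}, $\langle\phi(R_w),M\rangle$ is the coefficient of $F_w$ in the corresponding product in $\QSym$. This is positive for $w=1010^{n-4}$, which is the descent word of the shuffle
\[n-1,\ 1,\ n,\ 2,\ 3,\ \ldots,\ n-2.\]
Hence $M$ has a composition factor $S_v$ with $v\lessdot w$. The word $v$ contains a $1$, so it has a superword $w'$ with two consecutive ones. Then $w'\in I(S_v)$, and so $\langle\phi(R_{w'}),M\rangle>0$. This contradicts Lemma~\ref{lem:ones}.
\end{proof}

\begin{corollary}\label{cor:step}
Each $\phi(R_w)$ is an indecomposable projective module, and every indecomposable projective module of content $\gamma$ arises in this way. If $n\ge3$, then distinct words give distinct modules.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:nodefective}, $w^-\in U(S)$ whenever $w\in I(S)$. By \eqref{eq:partition}, exactly one $S$ has $w\in I(S)$, and then $\phi(R_w)=P_S$. Every $P_S$ arises because $I(S)$ is nonempty. Finally $D\phi(R_w)$ determines the subwords of $w$, and these determine $w$ by Lemma~\ref{lem:words}(2).
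\end{proof}

We can now complete the classification.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:onethree}, it remains to prove (3)$\Rightarrow$(4). Assume (3). We extend the identification of indecomposable projective modules with ribbons one degree at a time. In degree one, we match the generators $x_i$.

Suppose $A$ is standard below degree $n\ge2$, and let $\gamma$ be a content of size $n$. If $\gamma$ is monochromatic and $n\le3$, we use the labeling of Lemma~\ref{lem:small}. Otherwise \eqref{eq:cases} holds. The map $\phi$ respects products by construction, and it respects coproducts by Lemma~\ref{lem:coproduct}. By Corollary~\ref{cor:step}, it takes the ribbons of content $\gamma$ onto the indecomposable projective modules of content $\gamma$, and it does so bijectively if $n\ge3$. If $n=2$, the two ribbons are sent to $x_ix_j$ and $x_jx_i$ with $i\ne j$, and these are distinct by (3). Hence $A$ is standard below degree $n+1$.

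We obtain an isomorphism of graded Hopf algebras $\NSym^{(r)}\to K(A)$ that takes the ribbons to the indecomposable projective modules. Its dual is an isomorphism $G(A)\to\QSym^{(r)}$ that takes the simple modules to the fundamental basis.
\end{proof}

\end{document}
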